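\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\Hc}{\mathcal H^{\mathrm{col}}}
\newcommand{\Fc}{\mathcal F^{\mathrm{col}}}
\newcommand{\F}{\mathcal F}
\newcommand{\Ab}{\bar{\mathcal A}}
\newcommand{\Pp}{\mathcal P}
\newcommand{\K}{\mathcal K}
\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathcal I}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}

\title{The Number of Independent Vassiliev Invariants\\ in the Colored Homfly and Kauffman Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
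\maketitle

\begin{abstract}
We determine, in every degree~$n$, the number of algebraically independent Vassiliev invariants of knots contained in the colored Homfly polynomials of all colors. It is an explicit sum of partition numbers and is asymptotic to $p(n)/4$. For the colored Kauffman polynomials we find the asymptotics of the corresponding number, and the order of magnitude of the part shared by the two families. We also show that in each degree $n\geq7$ exactly six linearly independent coefficients of the ordinary Kauffman polynomial are polynomials in colored Homfly invariants.

\medskip\noindent
Mathematics Subject Classification: 57K16, 57K14.\\
Keywords and Phrases: Vassiliev invariants, colored knot polynomials, weight systems, Vogel's algebra, dimensions.
\end{abstract}

\section{Introduction}

The power series expansions of the Homfly and Kauffman polynomials have Vassiliev invariants as coefficients. These invariants were counted by Meng~\cite{Men} and Lieberum~\cite{Lie}. For knots and in degree $n\geq4$, the two polynomials span spaces of dimensions $[n/2]$ and $n-1$, which meet in dimension~$2$. They contribute $[n/2]$ and $n-2$ algebraically independent invariants, respectively (\cite{Lie}, Theorem~1 and Proposition~12). Those results concern the standard representations of $\sll_N$ and~$\so_N$. Here we admit all representations.

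Let $J_{\g,V}(K)\in\Q[[h]]$ be the quantum invariant of a knot~$K$ colored by an irreducible $\g$-module~$V$, with value~$1$ on the unknot. Let $\Hc_n$ (resp.\ $\Fc_n$) be the span of the coefficients of $h^n$ in $\log J_{\g,V}$ for all $\g=\sll_N$ (resp.\ $\so_N$) and all~$V$. The coefficients of all colored Homfly polynomials generate a polynomial algebra~$\mathbf H$ with $\dim\Hc_n$ generators in degree~$n$, and likewise for the Kauffman family (Proposition~\ref{p:alg}).

Write $p(n)$ for the number of partitions of~$n$, $Q(n)$ for the number of partitions into odd parts, and $q_r(u)$ for the number of partitions of~$u$ into parts from $\{2,\dots,r\}$. The best bounds for $\dim\Hc_n$ in general degree that we know of are due to Dasbach~\cite{Das}, following work of Chmutov and Duzhin~\cite{CD} and a weaker independent bound of Kontsevich. His lower bound has order $p(n)/\sqrt n$ and his upper bound is $n^2p(n)$. Low degrees have been studied in \cite{LST} and~\cite{KLS}. We find the exact value.

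\begin{theorem}\label{t:main}
(1) Let $\delta_n=1$ for even~$n$ and $\delta_n=0$ for odd~$n$. For all $n\geq2$,
$$
\dim\Hc_n=\delta_n+\sum_{\substack{u\geq2\\ u\ \mathrm{even}}}\ \sum_{\substack{3\leq r\leq n+2-u\\ r\equiv n\bmod 2}}q_r(u).
$$
As $n\to\infty$, this number is asymptotic to $p(n)/4$.

(2) As $n\to\infty$,
$$
\dim\Fc_n=\sum_{m=0}^nQ(m)+O(Q(n))\sim\frac{3^{1/4}}{2\pi n^{1/4}}\,e^{\pi\sqrt{n/3}}.
$$

(3) As $n\to\infty$,
$$
(1-o(1))\,Q(n)\leq\dim(\Hc_n\cap\Fc_n)\leq(7+o(1))\,Q(n).
$$
\end{theorem}

Dasbach's diagrams account for the terms with $r=n+2-u$ in Part~(1), which come from planar surfaces. The other terms come from surfaces of higher genus, and they dominate. Parts (2) and~(3) show that the proportion of colored Kauffman invariants shared with the Homfly family has order $n^{-1/2}$.

For the ordinary Kauffman polynomial~$F$ we can list the shared invariants. With the conventions of~\cite{Lie} and with $O$ the unknot, put
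$$
(F_K/F_O)\bigl(e^{(c-1)h/2},e^{h/2}-e^{-h/2}\bigr)=\sum_{n\geq0}f_n(K;c)h^n,
$$
and let $\F_n$ be the span of the coefficients of the polynomial $f_n(\cdot\,;c)$. By \cite{Lie}, Corollary~2, the only specializations common to $F$ and the ordinary Homfly polynomial are the Jones polynomial and a polynomial~$Y$. They correspond to $c=-2$ and to the coefficient of~$c^n$. Allowing all colors, and products, adds exactly four more.

\begin{theorem}\label{t:six}
For $n\geq2$ the space $\F_n\cap\mathbf H$ is spanned by the coefficient of $c^n$ in~$f_n$ and by the values of $f_n$ at $c=-2,0,3,4,6$. Its dimension is $\min\{\dim\F_n,6\}$, which equals~$6$ for $n\geq7$.
\end{theorem}

The four additional values reflect well-known isomorphisms of Lie algebras and superalgebras of small rank (see e.g.\ \cite{GW}). The new assertion is that there are no others.

\begin{coro}\label{c:alg}
The algebra generated by $\mathbf H$ and all $\F_n$ is a polynomial algebra with $\dim\Hc_n+\max\{n-7,0\}$ generators in degree $n\geq2$.
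\end{coro}

The last row of the following table gives the number of all primitive invariants, as computed by Bar-Natan and Kneissler (see~\cite{Kn1}). It is not used in the proofs.
$$
\begin{array}{|l|ccccccccccc|}
\hline
n&2&3&4&5&6&7&8&9&10&11&12\\ \hline
\dim\Hc_n&1&1&2&3&5&8&11&16&22&30&40\\
\text{Corollary~\ref{c:alg}}&1&1&2&3&5&8&12&18&25&34&45\\
\dim\Pp_n&1&1&2&3&5&8&12&18&27&39&55\\ \hline
\end{array}
$$
Unlike \cite{Lie}, we treat knots only. We also do not obtain exact formulas in Parts (2) and~(3) of Theorem~\ref{t:main}.

The proofs take place on the level of weight systems. We show that the image of the $\gl$ weight system on connected diagrams is cut out by four elementary constraints (Proposition~\ref{p:image}). The main step is a local replacement that adds two loops to a diagram without changing its value modulo~$N$. We derive it from Vogel's cubic relation for the Casimir operator. The remaining multiples of~$N$ are handled by Vogel's algebra~$\Lambda$, which is also the main tool in \cite{Lie} and~\cite{KLS}.

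Section~\ref{s:inv} reduces the counting to primitive diagrams, and Section~\ref{s:ws} describes the two weight systems. Section~\ref{s:up} contains the upper bounds. In Section~\ref{s:val} we construct diagrams with prescribed values, and in Section~\ref{s:end} we finish the proofs.

\section{Vassiliev invariants and colored knot polynomials}\label{s:inv}

We use the following standard facts (\cite{BN}, \cite{LM}, \cite{CDM}). Let $\Ab=\bigoplus\Ab_n$ be the Hopf algebra of trivalent diagrams on a circle modulo the STU and framing independence relations. It is the symmetric algebra on its primitive part $\bigoplus_{n\geq2}\Pp_n$. The space $\Pp_n$ is spanned by the diagrams of degree~$n$ that stay connected when the circle is removed.

Let $Z=\sum Z_n$ be the Kontsevich integral, normalized by $Z(O)=1$. It is group-like, so $\log Z=\sum\zeta_n$ with $\zeta_n(K)\in\Pp_n$. The map $\varphi\mapsto\varphi\circ Z$ is an algebra isomorphism from the graded dual of~$\Ab$ onto the algebra of Vassiliev invariants.

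We equip $\gl_N$ and $\sll_N$ with the form $\tr(AB)$, and $\so_N$ with $\frac12\tr(AB)$. An element $x\in\Pp_n$ determines a central element of~$U(\g)$, which acts on an irreducible finite-dimensional module~$V$ by a scalar $w_{\g,V}(x)$. Extend $w_{\g,V}$ multiplicatively to~$\Ab$. Then
$$
J_{\g,V}=\sum_n w_{\g,V}(Z_n)h^n,\qquad \log J_{\g,V}=\sum_n w_{\g,V}(\zeta_n)h^n.
$$
For $\g=\sll_N$ and $\so_N$ these are the expansions of the colored Homfly and Kauffman polynomials at rank parameter~$N$. We may thus regard $\Hc_n$ and $\Fc_n$ as subspaces of~$\Pp_n^*$. Let $\K_n\subseteq\Pp_n$ be the annihilator of~$\Hc_n$, and let $\I$ be the ideal of~$\Ab$ generated by all~$\K_n$.

\begin{prop}\label{p:alg}
The coefficients of any family of invariants $J_{\g,V}$ generate a polynomial algebra. Its number of generators in degree~$n$ is the dimension of the span of the corresponding forms $w_{\g,V}$ in~$\Pp_n^*$. A homogeneous weight system~$\varphi$ satisfies $\varphi\circ Z\in\mathbf H$ if and only if $\varphi(\I)=0$.
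\end{prop}
\begin{proof}
The coefficients of $J$ and of $\log J$ generate the same algebra. The graded dual of~$\Ab$ is the symmetric algebra on $\bigoplus\Pp_n^*$, where $\varphi\in\Pp_n^*$ corresponds to the invariant $\varphi\circ\zeta_n$. Subspaces of the $\Pp_n^*$ therefore generate their own symmetric algebra. This subalgebra is the annihilator of the ideal generated by their annihilators.
\end{proof}

We have $f_n=f\circ Z_n$ for an algebra homomorphism $f:\Ab\to\Q[c]$. It is the weight system $\overline W_{\so}/c$ of~\cite{Lie}, and at $c=N$ it is $w_{\so_N,V}$ for the standard module~$V$. Let $\omega_u$ be the wheel with $u$ legs. Let $\psi\in\Pp_6$ be the ladder with four rungs whose four rail ends lie on the circle, drawn without crossings. We need three facts from~\cite{Lie} (Theorem~1, Proposition~4, Lemmas~8 and~9, and Section~6).

\begin{itemize}
\item[(F1)] For $n\geq2$ the elements of $f(\Ab_n)$ have degree $\leq n$ and are divisible by $(c-1)(c-2)$. We have $\dim\F_n=\dim f(\Ab_n)$, which is $1$ for $n=2,3$ and $n-1$ for $n\geq4$.
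\item[(F2)] On $\Ab_n$, the value of $f$ at $c=-2$ and the coefficient of $c^n$ in~$f$ are weight systems of the ordinary Homfly polynomial.
\item[(F3)] With $\tilde c=c-2$ we have $f(\omega_2)=2(c-1)\tilde c$ and
$$f(\psi)=(c-1)(\tilde c^5-3\tilde c^4+34\tilde c^3-36\tilde c^2+16\tilde c).$$
\end{itemize}

\section{Spaces of weight systems}\label{s:ws}

Let $\B_{b,u}$ be the space spanned by connected unitrivalent diagrams with first Betti number~$b$ (the number of \emph{loops}) and $u$ unordered legs, modulo AS and IHX. Such a diagram has degree $u+b-1$ and has $u+2b-2$ trivalent vertices. Averaging over all ways of attaching the legs to a circle gives an isomorphism~\cite{BN}
\begin{equation}\label{e:pbw}
\bigoplus_{\substack{b,u\geq1\\ u+b-1=n}}\B_{b,u}\cong\Pp_n\qquad(n\geq2).
\end{equation}

A diagram $D$ defines a polynomial function $D_\g$ on~$\g$. To obtain $D_\g(X)$, place the tensor $\langle[A,B],C\rangle$ at each trivalent vertex and $X$ at each leg, and contract. Suppose that every edge of~$D$ meets a trivalent vertex. Since the identity matrix is central and orthogonal to~$\sll_N$, we then have
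\begin{equation}\label{e:center}
D_{\gl_N}(X)=D_{\sll_N}\bigl(X-\tfrac1N\tr X\bigr).
\end{equation}

Let $R=\Q[s_0,s_1,s_2,\dots]$. We write $N$ for~$s_0$, and we evaluate $s_k$ on a matrix~$X$ as $\tr X^k$. An element of~$R$ that vanishes on $\gl_N$ for all large~$N$ is zero. The same holds for $\Q[s_0,s_2,s_4,\dots]$ and~$\so_N$. The monomial $s_{k_1}\cdots s_{k_r}$ has \emph{length}~$r$ and \emph{weight} $\sum k_i$; factors $s_0$ count towards the length.

We recall the state sums of~\cite{BN}. For $\gl_N$ the vertex tensor is $\tr(ABC)-\tr(ACB)$. For each set $S$ of trivalent vertices, reverse the cyclic order at the vertices of~$S$ and thicken $D$ to an oriented surface. Assign $s_k$ to a boundary component that passes $k$ ends of legs. Then $D_{\gl_N}$ is given by
$$
W_\gl(D)=\sum_S(-1)^{|S|}\prod_{\text{boundary components}}s_k\ \in R.
$$
The same polynomial computes $D_{\gl(m|m')}$ when traces are replaced by supertraces (\cite{Vai}, \cite{Vog}).

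For $\so_N$ the vertex tensor is $\tr(ABC)$, and an inner edge carries $\sum(E_{ij}\otimes E_{ji}-E_{ij}\otimes E_{ij})$. So $D_{\so_N}$ is given by a polynomial $W_\so(D)\in\Q[s_0,s_2,\dots]$, which is a signed sum over all ways of twisting inner edges in the thickening of~$D$.

Let $D$ be connected with $b\geq1$ loops. Each of these surfaces has Euler characteristic $1-b$. It therefore has at most $b+1$ boundary components, with equality only if it is planar. If it is orientable, the number of components is congruent to $b+1$ modulo~$2$. We call the part of length $b+1$ of $W_\gl(D)$ or $W_\so(D)$ its \emph{top part}.

\begin{lemma}\label{l:ws}
(1) Under (\ref{e:pbw}), the annihilators of $\Hc_n$ and $\Fc_n$ are the kernels of $W_\gl$ and $W_\so$. In particular
$$
\dim\Fc_n-\dim(\Hc_n\cap\Fc_n)=\dim W_\so(\K_n).
$$
(2) The top part of $W_\so(D)$ is obtained from that of $\frac12W_\gl(D)$ by setting $s_k=0$ for odd~$k$.
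\end{lemma}
\begin{proof}
(1) A central element of $U(\g)$ that kills all irreducible finite-dimensional modules is zero. The isomorphism (\ref{e:pbw}) corresponds to the Poincar\'e--Birkhoff--Witt isomorphism $S(\g)\to U(\g)$, and $D_\g$ is the element of $S(\g)$ defined by~$D$. Equation~(\ref{e:center}) lets us pass from $\sll_N$ to~$\gl_N$.

(2) A twisting gives an orientable surface exactly when the twisted edges are those joining a set $S$ of trivalent vertices to its complement. There are two choices of~$S$. Transpose the three matrices at each vertex of~$S$. This removes the twists, reverses the cyclic orders on~$S$, and replaces $X$ by $-X$ at the adjacent legs. The number of twisted edges plus the number of these legs is congruent to $3|S|$ modulo~$2$. So we obtain the term of $W_\gl(D)$ indexed by~$S$, evaluated on an antisymmetric matrix.
\end{proof}

\section{Upper bounds for $\dim\Hc_n$ and $\dim\Fc_n$}\label{s:up}

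Define a linear map $g\mapsto[g]$ from $\Q[x_1,\dots,x_r]$ to~$R$ by
$$[x_1^{k_1}\cdots x_r^{k_r}]=s_{k_1}\cdots s_{k_r}.$$
It identifies the symmetric polynomials with the elements of length~$r$. It carries $\sum\partial/\partial x_i$ to the derivation $\partial=\sum_{k\geq1}ks_{k-1}\,\partial/\partial s_k$, which describes the translation of~$X$ by scalar matrices.

Let $T_{r,u}$ be the space of elements of $\ker\partial$ of length~$r$ and weight~$u$. It corresponds to the translation invariant symmetric polynomials of degree~$u$ in $r$ variables. These form a polynomial ring with generators of degrees $2,\dots,r$, so
$$\dim T_{r,u}=q_r(u).$$
For even $u\geq2$ we have $T_{1,u}=0$, and $T_{2,u}$ is spanned by $W_\gl(\omega_u)=[(x_1-x_2)^u]$.

Let $\varepsilon:R\to\Q$ be the ring homomorphism with $\varepsilon(s_0)=0$ and $\varepsilon(s_k)=1$ for $k\geq1$. Put
$$
V_{b,u}=W_\gl(\B_{b,u}),\qquad
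U_{b,u}=\bigoplus_{\substack{1\leq r\leq b+1\\ r\equiv b+1\bmod2}}T_{r,u},\qquad
U^0_{b,u}=U_{b,u}\cap\ker\varepsilon.
$$

\begin{lemma}\label{l:up}
For odd~$u$ we have $V_{b,u}=0$. For even $u\geq2$ the following hold.
\begin{itemize}
\item[(1)] $V_{1,u}=U_{1,u}=T_{2,u}$, and $V_{b,u}\subseteq U^0_{b,u}$ for $b\geq2$.
\item[(2)] $U_{b,u}=U^0_{b,u}$ for even~$b$, and $U_{b,u}=U^0_{b,u}\oplus T_{2,u}$ for odd~$b$.
\end{itemize}
\end{lemma}
\begin{proof}
The map $X\mapsto-X^T$ is an isometric automorphism of~$\gl_N$, so it preserves $D_{\gl_N}$. It multiplies $s_k$ by $(-1)^k$. This settles the case of odd~$u$.

(1) By (\ref{e:center}) we have $\partial W_\gl(D)=0$. Together with the count of boundary components this gives $V_{b,u}\subseteq U_{b,u}$. The wheel gives equality for $b=1$.

The number $\varepsilon W_\gl(D)$ is $D_{\gl(1|1)}(E_{11})$. Its vanishing for $b\geq2$ is known (compare~\cite{FKV}), for the following reason. The even part of $\gl(1|1)$ has the basis $1$ and $\tau=E_{11}-E_{22}$. The vertex tensor is nonzero only on $\tau$ and two odd elements. The even part of the tensor on an inner edge is $\frac12(1\otimes\tau+\tau\otimes1)$, and the label~$1$ kills a vertex. In a nonzero term every trivalent vertex must therefore carry a leg. This is impossible if $u+2b-2>u$.

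(2) We have $\varepsilon[g]=\sum_{y\in\{0,1\}^r}(-1)^{r-\sum y_i}g(y)$. Let $g$ be translation invariant of even degree. Then replacing each $y_i$ by $1-y_i$ preserves $g(y)$ and multiplies the sign by $(-1)^r$. Hence $\varepsilon(T_{r,u})=0$ for odd~$r$. On the other hand, $\varepsilon[(x_1-x_2)^u]=-2$.
\end{proof}

For a partition $\lambda$ into positive even parts, let $\ell(\lambda)$ be the number of parts. Put $s_\lambda=\prod s_{\lambda_i}$ and $m(\lambda)=|\lambda|+\ell(\lambda)$. Adding $1$ to every part and then appending parts equal to~$1$ shows that exactly $Q(m)$ of these partitions satisfy $m(\lambda)\leq m$. Hence
\begin{equation}\label{e:count}
\sum_\lambda\max\{k+1-m(\lambda),0\}=\sum_{m=0}^kQ(m).
\end{equation}

\begin{lemma}\label{l:upso}
We have $\dim\Fc_n\leq\sum_{m=0}^{n+2}Q(m)$.
\end{lemma}
\begin{proof}
If $N^as_\lambda$ occurs in $W_\so(\Pp_n)$, then $a+\ell(\lambda)\leq b+1=n+2-|\lambda|$. So $0\leq a\leq n+2-m(\lambda)$, and (\ref{e:count}) applies.
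\end{proof}

\section{The Casimir operator and values of $W_\gl$ and $W_\so$}\label{s:val}

We begin with top parts. Part~(1) of the next lemma is Dasbach's result (\cite{Das}, Sections~3 and~5) in our notation. The divisibility argument in Part~(2) is of the kind used for Stroh's theorem on perpetuants (see~\cite{KP}).

\begin{lemma}\label{l:planar}
(1) Let $r\geq3$, and let $u\geq2$ be even. Every element of $T_{r,u}$ is the top part of $W_\gl(x)$ for some $x\in\B_{r-1,u}$.

(2) Let $\lambda$ be a partition into $r\geq3$ positive even parts with $|\lambda|<2^{r-1}$. Then $s_\lambda$ is the top part of $W_\so(x_\lambda)$ for some $x_\lambda\in\B_{r-1,|\lambda|}$.
\end{lemma}
\begin{proof}
(1) Let $\Gamma$ be a planar cubic graph with $r$ faces: the theta graph if $r=3$, and a $3$-connected graph if $r\geq4$. Exactly two choices of cyclic orders on~$\Gamma$ are planar, and they are mirror images. For $r\geq4$ this is Whitney's theorem.

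Direct the edges, and attach $k_e$ legs to each edge~$e$, with $\sum k_e=u$, so that each leg acts as $\ad X$. For diagonal $X$ we have $(\ad X)E_{ij}=(x_i-x_j)E_{ij}$. The resulting diagram therefore has top part
$$
\pm2\Bigl[\prod_e(x_{i(e)}-x_{j(e)})^{k_e}\Bigr],
$$
where $i(e)$ and $j(e)$ are the faces on the two sides of~$e$. The two mirror images contribute equally, because $u$ and the number of vertices of~$\Gamma$ are even. The dual graph is connected, so these products span all translation invariant polynomials of degree~$u$.

(2) Put $u=|\lambda|$. By Part~(1) and Lemma~\ref{l:ws}(2), it suffices to show that setting the odd $s_k$ to zero maps $T_{r,u}$ onto the part of $\Q[s_0,s_2,\dots]$ of length~$r$ and weight~$u$.

Suppose that a nonzero linear form on the target kills the image. Its pullback to polynomials of degree~$u$ is $\phi(\partial/\partial x_1,\dots,\partial/\partial x_r)$, where $\phi\neq0$ is homogeneous of degree~$u$ and even in each variable. It kills $(\sum a_ix_i)^u$ whenever $\sum a_i=0$, so $\phi$ vanishes on the hyperplane $\sum a_i=0$. By evenness, $\phi$ vanishes on all $2^{r-1}$ hyperplanes $a_1\pm\dots\pm a_r=0$. This contradicts $u<2^{r-1}$.
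\end{proof}

Vogel's parameters $(\alpha,\beta,\gamma)$ are $(-2,2,N)$ for~$\sll_N$ and $(-2,4,N-4)$ for~$\so_N$. Let $t,\sigma_2,\sigma_3$ be their elementary symmetric polynomials. Choose dual bases $z_a,z^a$ of~$\g$, and put
$$\Psi=\sum_a\ad z_a\otimes\ad z^a.$$
The following facts hold for large~$N$ (\cite{Vo2}, \cite{LaM}). The operator $\sum\ad z_a\ad z^a$ equals~$2t$; in a diagram it is a bubble on an edge. The module $S^2\g$ is the sum of the invariant line and three irreducible modules, and $\Psi$ acts on these four summands by $-2t,-\alpha,-\beta,-\gamma$. Finally, $\sigma_3\dim\g=(\alpha-2t)(\beta-2t)(\gamma-2t)$. Comparing both sides on each summand gives Vogel's cubic relation
\begin{equation}\label{e:cubic}
(\Psi^3+t\Psi^2+\sigma_2\Psi+\sigma_3)(A\otimes B+B\otimes A)=2\sigma_3\langle A,B\rangle\sum_az_a\otimes z^a.
\end{equation}

Consider the tensors
\begin{align*}
H(A,B,C,D)&=\langle[A,B],[C,D]\rangle,\\
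\Delta(A,B,C,D)&=\langle A,D\rangle\langle B,C\rangle-\langle A,C\rangle\langle B,D\rangle.
\end{align*}
The first is the neighborhood of an edge joining two trivalent vertices. The second is a difference of two pairs of arcs.

\begin{lemma}\label{l:G}
There is a rational linear combination~$G$ of connected diagrams with two loops and four labeled ends, independent of~$\g$, whose value for $\sll_N$ and $\so_N$ with $N$ large is $\sigma_2H+\sigma_3\Delta$.
\end{lemma}
\begin{proof}
Put
$$L(A,B,C,D)=\langle(\Psi^3+t\Psi^2)(A\otimes B+B\otimes A),\,C\otimes D\rangle.$$
This is the value of a combination of ladders with three rungs and ladders with two rungs and one bubble. All of them are connected and have two loops.

Let $M=\sigma_2H+\sigma_3\Delta$. Since $\langle\Psi(A\otimes B),C\otimes D\rangle=H(A,C,B,D)$, relation~(\ref{e:cubic}) says
$$L(A,B,C,D)=-M(A,C,B,D)-M(B,C,A,D).$$
The tensor~$M$ is antisymmetric in its first two arguments, and its cyclic sum over the first three vanishes. It follows that
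$$L(B,C,A,D)-L(A,C,B,D)=3M(A,B,C,D).$$
One third of the left side defines~$G$.
\end{proof}

Let $e$ be an edge of a diagram~$D$ that joins two distinct trivalent vertices. We write $D_G$ and $D_\Delta$ for the results of replacing the neighborhood~$H$ of~$e$ by $G$ and by~$\Delta$. If $D$ is connected, then so are all terms of~$D_G$, and they have two more loops than~$D$.

\begin{lemma}\label{l:handle}
Let $b\geq2$ and $u\geq2$. For every $P\in V_{b,u}$ there is $P'\in V_{b+2,u}$ with $P'-P\in NR$.
\end{lemma}
\begin{proof}
We may assume that $P=W_\gl(D)$ for a single diagram~$D$. We may also assume that no edge joins a vertex to itself, since otherwise $D=0$ by AS. As $u+2b-2>u$, some trivalent vertex~$v$ carries no leg.

Suppose that $v$ lies on a multiple edge. This edge is double, because $D$ is connected and has legs. Erasing the bubble leaves a connected diagram~$D'$ with $b-1\geq1$ loops. By (\ref{e:center}) we have $P=\pm2N\,W_\gl(D')$, so $P'=0$ will do.

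Otherwise $v$ has three distinct trivalent neighbors $v_0,v_1,v_2$. Take $e=vv_0$. For $\sll_N$ we have $\sigma_2=-4$ and $\sigma_3=-4N$, so $-\frac14D_G$ and $D+ND_\Delta$ define the same function on~$\sll_N$. In both terms of~$D_\Delta$, each of the two new edges ends at $v_1$ or~$v_2$. Thus every edge meets a trivalent vertex, and (\ref{e:center}) applies even if these terms are disconnected. We obtain the identity
$$
W_\gl\bigl(-\tfrac14D_G\bigr)=P+N\,W_\gl(D_\Delta)
$$
in~$R$. Its left side lies in $V_{b+2,u}$.
\end{proof}

\section{Completion of proofs using Vogel's algebra}\label{s:end}

Let $\Sigma=\bigoplus\Sigma_d$ be the graded ring of symmetric polynomials in $\alpha,\beta,\gamma$ over~$\Q$. Put
\begin{align*}
\eta&=(t+\alpha)(t+\beta)(t+\gamma)=2t^3+t\sigma_2+\sigma_3,\\
\theta&=(\alpha+\beta)(\beta+\gamma)(\gamma+\alpha)=t\sigma_2-\sigma_3.
\end{align*}
At the parameters of our two families these take the following values.
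$$
\begin{array}{|l|c|c|c|}
\hline
&t&\eta&\theta\\ \hline
\sll_N&N&2N(N^2-4)&0\\
\so_N&N-2&2(N-3)(N-4)(N+2)&2N(N-6)\\ \hline
\end{array}
$$
We write $\rho_\sll(N)$ and $\rho_\so(N)$ for the two specializations of $\rho\in\Sigma$.

Vogel's algebra~$\Lambda$ acts on connected diagrams by insertion at a trivalent vertex. We use the following result (\cite{Vog}; see also \cite{Kn2} and~\cite{KLS}, where $\eta$ is called~$\omega$).

\begin{itemize}
\item[(V)] For each homogeneous $\rho\in\Q[t]+\eta\Sigma$ of degree~$m$ there is an element of degree~$m$ of~$\Lambda$ whose insertion multiplies the $\sll_N$ weight system by $\rho_\sll(N)$ and the $\so_N$ weight system by $\rho_\so(N)$.
\end{itemize}

We denote this operation by $x\mapsto\rho x$. It maps $\B_{b,u}$ to $\B_{b+m,u}$, and $\Pp_n$ to $\Pp_{n+m}$.

\begin{lemma}\label{l:mult}
(1) For $b\geq1$ and odd $m\geq1$ we have $NV_{b,u}\subseteq V_{b+m,u}$.

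(2) The space $\{\rho_\so:\rho\in\Sigma_d\}$ has dimension $\max\{d,1\}$. Its elements~$g$ have degree $\leq d$ and satisfy $g(-4)=(-2)^dg(5)$.
\end{lemma}
\begin{proof}
(1) The element $t^m$ specializes to~$N^m$. For $k=1,3,\dots,m-2$, the element $t^{k-1}\eta\sigma_2^{(m-k-2)/2}$ has degree~$m$ and specializes to a nonzero multiple of $N^{k+2}-4N^k$. A linear combination of these specializes to~$N$.

(2) A homogeneous $\rho$ satisfies $\rho_\so=0$ exactly when it vanishes on the plane $2\alpha+\beta=0$. By symmetry this means that $\rho$ is divisible by the product of the six linear forms obtained from $2\alpha+\beta$ by permutations. The dimensions therefore have the generating function
$$
\frac{1-x^6}{(1-x)(1-x^2)(1-x^3)}=1+\frac{x}{(1-x)^2}.
$$
The last assertion holds because $(-2,4,-8)$ is a permutation of $-2\cdot(-2,4,1)$.
\end{proof}

We can now describe the image of $W_\gl$ on connected diagrams.

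\begin{prop}\label{p:image}
For $b\geq2$ and even $u\geq2$ we have $V_{b,u}=U^0_{b,u}$. Consequently
$$
\dim V_{b,u}=\sum_{\substack{3\leq r\leq b+1\\ r\equiv b+1\bmod2}}q_r(u).
$$
\end{prop}
\begin{proof}
We fix $u$, omit it from the notation, and use induction on~$b$. Lemma~\ref{l:up} gives $V_b\subseteq U^0_b$.

\emph{Step 1: $NU_{b-1}\subseteq V_b$.} By Lemma~\ref{l:up} and the induction hypothesis, $U_{b-1}=V_{b-1}$ for odd~$b$, and $U_{b-1}=V_{b-1}+V_1$ for even~$b$. Apply Lemma~\ref{l:mult}(1) to $V_{b-1}$ with $m=1$. For even~$b$, apply it also to $V_1$ with $m=b-1$.

\emph{Step 2: $U^0_{b-2}\subseteq V_b$.} For $b=2,3$ we have $U^0_{b-2}=0$. Let $b\geq4$ and $P\in U^0_{b-2}=V_{b-2}$. Lemma~\ref{l:handle} provides $P'\in V_b$ with $P'-P\in U_b\cap NR$. Division by~$N$ lowers the length by one, preserves the weight, and commutes with~$\partial$. Hence $U_b\cap NR=NU_{b-1}$. Step~1 gives $P'-P\in V_b$, and so $P\in V_b$.

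\emph{Step 3.} Let $P\in U^0_b$. By Lemma~\ref{l:planar}(1), some $P'\in V_b$ has the same part of length $b+1$. Then $P-P'\in U^0_{b-2}$, and Step~2 gives $P\in V_b$.

The dimension formula follows from Lemma~\ref{l:up}(2).
\end{proof}

\begin{proof}[Proof of Part (1) of Theorem~\ref{t:main}]
Different values of~$u$ give different weights, so Lemma~\ref{l:ws} yields $\dim\Hc_n=\sum_u\dim V_{n+1-u,u}$. The term $u=n$ contributes~$\delta_n$. The other terms are given by Lemma~\ref{l:up} and Proposition~\ref{p:image}. This proves the formula.

For $i,j\in\mathbb Z/2$, let $a_{ij}(m)$ be the sum of $q_r(u)$ over all $r,u\geq2$ with $r+u\leq m$, $r\equiv i$ and $u\equiv j$. The terms with $r=2$ contribute $O(m)$, so
$$\dim\Hc_n=a_{n0}(n+2)+O(n).$$
Adjoining $r$ as a largest part shows that $\sum_{i,j}a_{ij}(m)$ counts the partitions of size $\leq m$ with at least two parts and no part~$1$. There are $p(m)-m$ of these.

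Clearly $q_r(u)\leq q_{r+1}(u)$. Raising a largest part by one shows that $q_r(u)\leq q_{r+1}(u+1)$. The shifts $(1,0)$, $(1,1)$ and $(2,1)$ of $(r,u)$ therefore give $a_{ij}(m)\leq a_{i'j'}(m+3)$ for all $i,j,i',j'$. Hence
$$
p(m-3)-m\leq4a_{ij}(m)\leq p(m+3).
$$
Since $p(m+1)\sim p(m)$ by~\cite{HR}, we get $\dim\Hc_n\sim p(n)/4$.
\end{proof}

\begin{proof}[Proof of Parts (2) and (3) of Theorem~\ref{t:main}]
By~\cite{HR},
\begin{equation}\label{e:Q}
Q(n)\sim\frac{e^{\pi\sqrt{n/3}}}{4\cdot3^{1/4}n^{3/4}},\qquad\text{and hence}\qquad
\sum_{m=0}^nQ(m)\sim\frac{2\sqrt{3n}}{\pi}\,Q(n).
\end{equation}
Call a partition~$\lambda$ into even parts \emph{long} if it satisfies the hypothesis of Lemma~\ref{l:planar}(2). A partition with $m(\lambda)\leq n+2$ that is not long has $O(\log n)$ parts. So there are only $e^{O(\log^2n)}=o(Q(n)/n)$ such partitions.

For long~$\lambda$ the element $x_\lambda$ has degree $m(\lambda)-2$. The polynomials $W_\so(x_\lambda)$ are linearly independent over $\Q[N]$. Indeed, in a nontrivial relation the terms of maximal length would give a nontrivial relation among the~$s_\lambda$.

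Let $d=n-4-m(\lambda)\geq0$ and $\rho\in\Sigma_d$. The element $\eta\theta\rho\,x_\lambda$ has degree~$n$, and it lies in~$\K_n$ because $\theta_\sll=0$. By Lemma~\ref{l:mult}(2), the images of these elements under $W_\so$ span a subspace of $\Q[N]\,W_\so(x_\lambda)$ of dimension at least~$d$. Summing over long~$\lambda$ and using (\ref{e:count}), we find
$$
\dim W_\so(\K_n)\geq\sum_{m=0}^{n-5}Q(m)-o(Q(n)).
$$
Together with Lemma~\ref{l:upso} and (\ref{e:Q}) this proves Part~(2). By Lemma~\ref{l:ws}(1) it also gives
$$
\dim(\Hc_n\cap\Fc_n)\leq\sum_{m=n-4}^{n+2}Q(m)+o(Q(n))=(7+o(1))Q(n).
$$

For the lower bound, let $\lambda$ be long with $a=n+2-m(\lambda)\geq0$. The coefficient of $N^as_\lambda$ in~$W_\so$ is a linear form on~$\Pp_n$ that depends only on top parts. It lies in $\Hc_n\cap\Fc_n$ by Lemma~\ref{l:ws}. The top part of $W_\so(t^ax_\lambda)$ is $N^as_\lambda$, so these forms are linearly independent. Their number is $Q(n+2)-o(Q(n))$.
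\end{proof}

For the ordinary Kauffman polynomial, put
$$
\Pi(c)=c(c-1)(c-2)(c-3)(c-4)(c-6)(c+2).
$$
Let $\mathcal Z_n$ be the space of multiples of~$\Pi$ of degree $\leq n-1$. It has dimension $\max\{n-7,0\}$.

\begin{prop}\label{p:ker}
For all $n\geq2$ we have $f(\K_n)=f(\I\cap\Ab_n)=\mathcal Z_n$.
\end{prop}
\begin{proof}
Let $x\in\K_n$. By (F1) and (F2), the polynomial $f(x)$ has degree $\leq n-1$ and vanishes at $1$, $2$ and~$-2$.

Since $W_\gl(x)=0$, the element~$x$ has value zero in the enveloping algebras of $\sll_2$, $\sll_4$ and $\sll(2|1)$. This remains true if the invariant forms are rescaled. The value of a connected diagram on an orthogonal direct sum is the sum of its values on the summands. Over~$\mathbb C$ we have
$$
\so_3\cong\sll_2,\quad\so_4\cong\sll_2\oplus\sll_2,\quad\so_6\cong\sll_4,\quad\osp(2|2)\cong\sll(2|1).
$$
The scalar by which $x$ acts on the standard module of $\osp(m|2k)$ is the value of $f(x)$ at the superdimension $c=m-2k$ (\cite{Vai}, \cite{Vog}). So $f(x)$ also vanishes at $3,4,6,0$, and $f(x)\in\mathcal Z_n$. As $f$ is multiplicative, (F1) now gives $f(\I\cap\Ab_n)\subseteq\mathcal Z_n$.

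It remains to show that $\mathcal Z_n\subseteq f(\K_n)$ for $n\geq8$. For $\rho\in\Sigma_{n-8}$ we have $\eta\theta\rho\,\omega_2\in\K_n$, and (F3) gives
$$
f(\eta\theta\rho\,\omega_2)=8\,\Pi(c)\rho_\so(c).
$$
This settles $n=8$. For $n\geq9$, Lemma~\ref{l:mult}(2) shows that these values fill a hyperplane of~$\mathcal Z_n$, whose elements $\Pi g$ satisfy
\begin{equation}\label{e:node}
g(-4)=(-2)^{n-8}g(5).
\end{equation}
We need one element of $f(\K_n)$ that violates~(\ref{e:node}).

In the ladder~$\psi$, let $e$ be the edge of one rail between the second and third rungs. The other rail keeps both terms of~$\psi_\Delta$ connected. Hence $\psi_\Delta\in\Pp_5$ and $\psi_G\in\Pp_8$. Define
$$
\kappa=2t\,\psi_G-(\eta-2t^3)(\psi+t\,\psi_\Delta)\in\Pp_9.
$$
By Lemma~\ref{l:G} and (V), the value of~$\kappa$ for $\sll_N$ and for $\so_N$, with $N$ large, equals that of
$$
2t(\sigma_2\psi+\sigma_3\psi_\Delta)-(t\sigma_2+\sigma_3)(\psi+t\psi_\Delta)=\theta\,(\psi-t\psi_\Delta),
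$$
where the coefficients are now scalars. Therefore $\kappa\in\K_9$ and
$$
f(\kappa)=2c(c-6)\bigl(f(\psi)-(c-2)f(\psi_\Delta)\bigr).
$$
By (F1), $f(\psi_\Delta)$ vanishes at $c=2$. By (F3), $f(\psi)$ has a simple zero there. So $f(\kappa)$ has a simple zero at $c=2$. Since $f(\kappa)\in\mathcal Z_9$, we get $f(\kappa)=\Pi g_1$ with $\deg g_1\leq1$ and $g_1(2)\neq0$.

The element $t^{n-9}\kappa\in\K_n$ has value $\Pi g$ with $g=(c-2)^{n-9}g_1$. For this~$g$,
\begin{align*}
g(-4)-(-2)^{n-8}g(5)&=(-6)^{n-9}\bigl(g_1(-4)+2g_1(5)\bigr)\\
&=3(-6)^{n-9}g_1(2)\neq0.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:six}]
The space $\F_n$ is dual to $f(\Ab_n)$. By Propositions~\ref{p:alg} and~\ref{p:ker}, its subspace $\F_n\cap\mathbf H$ is the annihilator of~$\mathcal Z_n$. By (F1), the common kernel on $f(\Ab_n)$ of the six linear forms in the theorem is~$\mathcal Z_n$. These forms therefore span the annihilator. Its dimension is $\dim\F_n-\max\{n-7,0\}$, which equals $\min\{\dim\F_n,6\}$ by~(F1).
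\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:alg}]
By Proposition~\ref{p:alg}, the algebra is polynomial, and its number of generators in degree~$n$ is the rank of $(W_\gl,f)$ on~$\Pp_n$. This rank is $\dim\Hc_n+\dim f(\K_n)$. Proposition~\ref{p:ker} gives $\dim f(\K_n)=\max\{n-7,0\}$.
\end{proof}

\end{document}
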